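\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\ent{{\cal S}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sublogarithmic Bose--Fermi Transformation in Three-Dimensional Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Jordan--Wigner transformation is given for $N$ fermion modes on a cubic lattice in three, or any $d\ge2$, dimensions. It uses $N$ spins and no constraints. Each local even operator is mapped to an operator on $O(\log N/\log\log N)$ spins, where the best earlier bound was $O(\log N)$. No unitary transformation can lower this order. With $r$ auxiliary spins, the optimal order among mappings to Pauli strings is obtained by replacing $N$ with $N/(r+1)$.
\end{abstract}

\maketitle

The Jordan--Wigner (J--W) transformation \cite{jw} identifies a chain of fermions with a chain of spins, and it keeps nearest-neighbor couplings local. This property solves the $XY$ chain \cite{lsm}. Its failure in more than one dimension is a basic cost of simulating electrons with qubits.

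Two kinds of extension are known. The first keeps the number of degrees of freedom and gives up locality. Fradkin attached a vortex to each particle in the plane \cite{fradkin}, and Huerta and Zanelli proposed an SU(2) hedgehog for the same role in three dimensions \cite{hz}. In both cases the phase on a single link depends on all $N$ sites. Bravyi and Kitaev reduced the number of spins involved to $O(\log N)$ \cite{bk}. That order is optimal for single fermion operators \cite{jiang}. To our knowledge it has also remained the best bound for the hopping terms of a lattice \cite{htw,review}, although numerical searches have lowered the count at fixed sizes \cite{numerics}.

The second kind adds spins and constraints. Each coupling then involves $O(1)$ spins, but the number of extra spins is proportional to $N$ \cite{bk,local,gauge}. O'Brien and Strelchuk interpolate between the two kinds, with cost $O(\log(1/\epsilon))$ for a fraction $\epsilon$ of extra spins \cite{obrien}. Guaita proved that, without constraints, the couplings cannot all stay on their own links \cite{guaita}. This leaves open whether a bounded number of distant spins could suffice.

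In this letter we find how many spins a coupling must involve, up to a constant factor. We first construct a transformation that goes below the logarithm, and then show that its order cannot be improved. The dimension $d\ge2$ is arbitrary, and all implied constants depend on $d$ alone.

Take one fermion mode on each site of $\{0,\dots,L-1\}^d$, with $N=L^d$ and $2^{\nu-1}<L\le2^\nu$. Write $n_\x=\psi^\dagger_\x\psi_\x$ and $\gamma_\x=\psi_\x+\psi_\x^\dagger$. The even operators are generated by \cite{bk}
\begin{equation}
B_\x=(-1)^{n_\x}\;,\qquad A_{\x\y}=i\gamma_\x\gamma_\y\;,
\label{gen}
\end{equation}
with one $A$ for each link. There are at most $(d+1)N$ generators. Each anticommutes with at most $4d$ others and commutes with the rest. Only combinations of $1$ and the parity $\Pi=\prod_\x B_\x$ commute with all of them.

A transformation with $r\ge0$ auxiliary spins is an isometry $V$ from Fock space into $N+r$ spins $1/2$, together with an operator $\hat G$ for each generator $G$, such that $\hat GV=VG$. For $r=0$ this is an arbitrary unitary change of variables. The weight of an operator is the number of spins on which it acts nontrivially, and $w$ denotes the largest weight of the $\hat G$. The transformation is of Pauli type if each $\hat G$ is a Pauli string, that is, a product of Pauli matrices up to a phase. With $\lambda=16+N/(r+1)$, our results are the following.

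(I) {\it For all $L$ and $r$ there is a transformation of Pauli type with at most $r$ auxiliary spins and $w=O(\ln\lambda/\ln\ln\lambda)$. As $\lambda\to\infty$,
\begin{equation}
w\le\bigl(2+o(1)\bigr)\frac{\ln\lambda}{\ln\ln\lambda}\;.
\label{upper}
\end{equation}
The average weight of its generators is $O(1)$.}

(II) {\it There is a constant $c_d>0$ such that every transformation with $r=0$, and every transformation of Pauli type with any $r$, has}
\begin{equation}
w\ge c_d\,\frac{\ln\lambda}{\ln\ln\lambda}\;.
\label{lower}
\end{equation}

The construction starts from the usual J--W form,
\begin{equation}
S^+_\x=\psi^\dagger_\x U_\x\;,\qquad
U_\x=\exp\Bigl(i\pi\sum_{\z\ne\x}\theta(\x,\z)\,n_\z\Bigr)\;.
\label{jw}
\end{equation}
The operators $S^\pm$ on different sites commute provided that $\theta(\x,\z)-\theta(\z,\x)$ is an odd integer. In one dimension $\theta$ is the step function, and in Ref.~\cite{fradkin} it is a polar angle divided by $\pi$.

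We use instead a sum of step functions, each confined to one length scale. Let $[\x]_j=\lfloor2^{-j}\x+1/2\rfloor$, the rounding being done in each coordinate, and put ${\bf v}_j=[\x]_j-[\z]_j$. Let $\Theta({\bf v})$ be $1$ if ${\bf v}\ne0$ and its first nonzero component is positive, and $0$ otherwise. With $\delta$ the Kronecker symbol, define
\begin{equation}
\theta=\sum_{j=0}^{\nu}\theta_j\;,\qquad
\theta_j(\x,\z)=\delta({\bf v}_j)\,\Theta({\bf v}_{j+1})
+\delta({\bf v}_{j+1})\,\Theta({\bf v}_j)\;.
\label{theta}
\end{equation}
Since $\Theta({\bf v})+\Theta(-{\bf v})=1-\delta({\bf v})$, we have
\begin{equation}
\theta_j(\x,\z)+\theta_j(\z,\x)\equiv\delta({\bf v}_j)+\delta({\bf v}_{j+1})\pmod2\;.
\end{equation}
The sum over $j$ telescopes. As ${\bf v}_0=\x-\z$ and ${\bf v}_{\nu+1}=0$, it is odd for $\x\ne\z$. Also $\theta(\x,\x)=0$. Hence (\ref{jw}) defines $N$ independent spins. If $\sigma^x_\x=S^+_\x+S^-_\x$ is the operator that flips $n_\x$, then
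\begin{equation}
A_{\x\y}=\pm i\,\sigma^x_\x\sigma^x_\y\,U_\x U_\y\;.
\label{link}
\end{equation}

The point of (\ref{theta}) is that the steps at different scales lie on different planes \cite{robinson}. Suppose that along a link one coordinate goes from $s-1$ to $s$. We say that the link has order $i$ if $s$ is an odd multiple of $2^i$. Its ends then satisfy $[\x]_j=[\y]_j$ for all $j$ except $0$ and $i+1$. Therefore
\begin{equation}
\theta_j(\x,\cdot)=\theta_j(\y,\cdot)\quad\hbox{unless } j\in\{0,i,i+1\}\;,
\label{three}
\end{equation}
and at most three scales survive in $U_\x U_\y$.

To describe the surviving terms, call the set of sites with given $[\z]_j$ and $[\z]_{j+1}$ a tile of level $j$. For $s$ a power of two, call the set of sites with given $\lfloor\z/s\rfloor$ a cube of side $s$. Both may be truncated by the boundary. A tile of level $j$ is a union of cubes of side $s_j=\max(1,2^{j-1})$. The function $\theta_j(\x,\cdot)$ is the indicator of a union of such tiles, and it vanishes unless ${\bf v}_j=0$ or ${\bf v}_{j+1}=0$. Its support thus consists of at most $2^d+4^d$ cubes of side $s_j$. So $U_\x U_\y$ is a product of the fermion parities of $O(1)$ cubes, or equally of $O(1)$ tiles.

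We next change the spin variables so that these parities involve few spins. As in Refs.~\cite{bk,htw}, the new spins hold partial sums $n(C)=\sum_{\z\in C}n_\z$ modulo $2$. Because of (\ref{three}), they can now be arranged in a shallow tree with large branching.

Fix a power of two $\ell\le2^\nu$ and an integer $p\ge1$, and let $b=2^{dp}$. Select the sides $1,2,4,\dots,b$ and then $2^pb,2^{2p}b,\dots$, ending the list at $\ell$, with a shorter last step if needed. Cubes with a selected side are called blocks. The number of selected sides greater than $1$ is
\begin{equation}
h\le\log_2b+\lceil\log_b\ell^d\rceil\;.
\end{equation}
A block $I$ of side greater than $1$ splits into at most $b$ children $I'$ of the preceding side, and into at most $2^d$ if its side is at most $b$. Let $c(I)$ be the corner of $I$ with the smallest coordinates, and let $I^\circ$ be $I$ without that corner. Then
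\begin{equation}
n(I^\circ)=\sum_{I'}n(I'^\circ)+\sum_{I':\,c(I')\ne c(I)}n_{c(I')}\;.
\label{tree}
\end{equation}
Call the sites in the last sum the new corners of $I$. A site can be a new corner of only one block, namely the smallest block that contains it and has a different corner.

In each block that has new corners, choose one of them as the pivot, and set
\begin{equation}
q_\x=\begin{cases}n(I^\circ)&\hbox{if $\x$ is the pivot of $I$,}\\ n_\x&\hbox{if $\x$ is not a pivot.}\end{cases}
\label{q}
\end{equation}
A block without new corners is a single site or coincides with its only child. Thus every $n(I^\circ)$ is zero or a single $q$. Solving (\ref{tree}) for the occupation of the pivot expresses it as a sum of fewer than $2b$ of the $q$'s. In particular, the linear map $n\mapsto q$ is invertible.

Any cube $C$ with side between $2$ and $\ell$ is a union of children of one block $I$, so that
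\begin{equation}
n(C)=\sum_{I'\subset C}\bigl[n(I'^\circ)+n_{c(I')}\bigr]\;.
\label{cube}
\end{equation}
Among the corners that appear, only $c(I)$ and the pivot of $I$ can be pivots. Hence $n(C)$ is a sum of at most $6b$ of the $q$'s.

For $r=0$ we take $\ell=2^\nu$, and (\ref{cube}) covers all scales. For smaller $\ell$ we add one auxiliary variable $q=n(C)$ for each tile $C$ of level $j\le\nu$ with $s_j>\ell$. There are at most $(2L/s_j)^d$ tiles of level $j$, so at most $2N/\ell^d$ variables are added. We take $\ell$ to be the least power of two with $r\ell^d\ge2N$, or $2^\nu$ if that is smaller. In all cases $\ell^d=O(\lambda)$.

The transformation is $V|n\rangle=|q(n)\rangle$, where $|n\rangle$ is the product basis of the spins (\ref{jw}). Each factor $(-1)^q$ becomes a matrix $\sigma^z$. The product $\sigma^x_\x\sigma^x_\y$ becomes a flip of those $q$'s whose defining set contains exactly one of $\x$ and $\y$. These are at most $2h$ pivots, two other sites and four auxiliary spins. By (\ref{link}), (\ref{three}) and (\ref{cube}), all generators become Pauli strings, with
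\begin{equation}
w\le2h+6+36(2^d+4^d)\,b\;.
\label{count}
\end{equation}
Choose the largest $p$ with $b\le\ln\lambda/(\ln\ln\lambda)^2$, or $p=1$ if there is none. Then $h\le(1+o(1))\ln\lambda/\ln\ln\lambda$, and (\ref{upper}) follows.

For the average weight, note that there are $O(N/s^d)$ blocks of side $s$, each with $O(s^{d-1})$ links leaving $I^\circ$. The flips of all links therefore add up to $O(N)$. Now count the factors $\sigma^z$. Only $O(N/b)$ links have order $i$ with $2^i>b$. For the other links, every cube $C$ to which (\ref{cube}) is applied is itself a block. Then $n(C)=n(C^\circ)+n_{c(C)}$ has $O(1)$ terms, unless $c(C)$ is the pivot of a block of side greater than $b$. There are $O(N/b^d)$ such pivots. Each affects only the $O(2^{i(d-1)})$ links of order $i$ within distance $O(2^i)$, hence $O(b^{d-1})$ links in all, and one $B_\x$. Thus $O(N/b)$ generators have $O(b)$ factors $\sigma^z$, and the rest have $O(1)$. This proves (I).

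We turn to (II), where the word generator will refer to the spin operators $\hat G$. The first step is to show that small weight prevents a spin from being shared by many generators. More precisely, there is a set $\Omega$ of spins such that each spin outside it is acted on by at most $D$ generators, with
\begin{equation}
|\Omega|\le8w(r+1)\;,\qquad \ln D=O(w\ln2w)\;.
\label{degree}
\end{equation}
We use the sunflower lemma \cite{sunflower}. Any list of more than $(w+1)!\,M^{w+1}$ sets of size at most $w$ contains $M+1$ sets whose pairwise intersections all equal one set, the core. Their parts outside the core are disjoint, and are called petals.

Consider first the Pauli type. Two strings commute or anticommute, and $\hat GV=VG$ forces the sign to be the fermionic one. The commutation matrix of (\ref{gen}) has rank $2N-2$ over $\mathbb F_2$. The strings that commute with all generators thus form, modulo phases, a space of dimension at most $2r+2$. Let $\Omega$ be the union of the supports of those members of this space that have weight at most $4w$. Choosing among them a basis of their span gives $|\Omega|\le8w(r+1)$.

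Put $M=3w+4d$, and suppose that more than $3(w+1)!\,M^{w+1}$ generators act on a spin $a\notin\Omega$. At least a third of them act there by the same Pauli matrix. Regard each of these as a set of pairs (spin, Pauli matrix), and extract a sunflower with $M+1$ members. Its core is a string of weight at most $w$ that acts on $a$, so some generator $\hat F$ anticommutes with the core. For each member, $\hat F$ must then anticommute with that member or act on a spin of its petal. A spin occurs in at most three petals, so $M+1\le4d+3w$. This contradiction gives (\ref{degree}).

Now let $r=0$ and let $V$ be any unitary. Take $\Omega$ to be the support of $\hat\Pi=V\Pi V^\dagger$ if it has at most $w$ spins, and empty otherwise. Set
\begin{equation}
k=w+4d\;,\qquad t=8kw^2(w+1)+2\;,\qquad M=6kt\;.
\end{equation}
Suppose that more than $D=(4d+1)(w+1)!\,M^{w+1}$ generators act on a spin $a\notin\Omega$. A fraction at least $1/(4d+1)$ of them commute with one another. Among these we find $\hat G_1,\dots,\hat G_{M+1}$ whose supports form a sunflower, with a core $K$ that contains $a$. We shall exhibit $2^{w+1}$ nonzero orthogonal projectors on $K$, which is impossible since $|K|\le w$.

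Expand $\hat G_i=\sum_\alpha g_{i\alpha}\otimes\sigma_\alpha$ in the Pauli strings $\sigma_\alpha$ of its petal. The $g_{i\alpha}$ are Hermitian operators on $K$, and one of them has a spectral projector $Z_i$ that acts nontrivially on $a$. An operator that commutes with $\hat G_i$ and avoids its petal commutes with every $g_{i\alpha}$, and hence with $Z_i$. This has two consequences. First, each generator commutes with all but at most $k$ of the $Z_i$. Second, for $i\ne j$ the generator $\hat G_j$ commutes with $Z_i$, and so $Z_i$ commutes with $Z_j$.

Since $a\notin\Omega$, no $Z_i$ is a combination of $1$ and $\hat\Pi$. Some generator therefore fails to commute with it, and the same projector can occur at most $k$ times in the list. We can thus pick $6t$ distinct $Z_i$ and group them into $2t$ triples. The algebra generated by $1$ and a triple has at least three minimal projectors. With $\tau$ the normalized trace, one of these, $Y$, satisfies $0<\tau(Y)\le1/3$.

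For the projector $P$ on one of the two parity sectors, at least $t$ of the $Y$'s obey $\tau(YP)\ge\tau(Y)/2$. Keep $t$ of them. They are commuting projectors on $K$, and each generator commutes with all but at most $k$ of them. As $\tau(P)=1/2$, both $W=Y$ and $W=1-Y$ satisfy
\begin{equation}
\tau(W)\ge2^{-w}\;,\qquad\tau(WP)\ge\tau(W)/4\;.
\label{W}
\end{equation}

For a set $T$ of generators, let $E_T$ be the composition of the maps $O\mapsto(O+\hat GO\hat G)/2$ over all $\hat G\notin T$. These maps are commuting, idempotent quantum channels, so $E_TE_{T'}=E_{T\cap T'}$. Let $\Xi_T(W)$ be the projector on the kernel of $E_TW$, and let $\varphi(O)=\tr(PO)/\tr P$. We claim that if a random set $T$ contains each generator with probability at most $\epsilon$, then (\ref{W}) implies
\begin{equation}
\bigl\langle\varphi\bigl(\Xi_T(W)\bigr)\bigr\rangle\le4\epsilon w\;,
\label{kernel}
\end{equation}
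where the brackets denote the average over $T$.

The proof follows that of Shearer's inequality \cite{shearer}. Let $\rho_T=E_TW/\tr W$, and write $\ent(\rho)$ for the entropy and $\ent(\rho\|\rho')$ for the relative entropy. For $T\subset T'$, the map $E_T$ is self-adjoint and fixes every function of $\rho_T$, so that $\ent(\rho_{T'}\|\rho_T)=\ent(\rho_T)-\ent(\rho_{T'})$. The function $f(T)=\ent(\rho_T\|\rho_\emptyset)$ therefore has increments
\begin{equation}
f(T\cup\hat G)-f(T)=\ent(\rho_{T\cup\hat G}\|\rho_T)
\le\ent(\rho_{T'\cup\hat G}\|\rho_{T'})
\label{incr}
\end{equation}
for $T\subset T'$ and $\hat G\notin T'$. The inequality holds because $E_{T\cup\hat G}$ maps the second pair of states to the first, and a channel cannot increase relative entropy \cite{lindblad}.

Order the generators, and let $f_{\hat G}\ge0$ be the increment of $f$ when $\hat G$ is added to all its predecessors. By (\ref{incr}), $f(T)\le\sum_{\hat G\in T}f_{\hat G}$. The sum of all the $f_{\hat G}$ is $\ent(\rho_\emptyset)-\ln\tr W\le-\ln\tau(W)\le w$. Hence $\langle f(T)\rangle\le\epsilon w$. On the other hand, applying monotonicity to the measurement of $\Xi=\Xi_T(W)$ gives
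\begin{equation}
f(T)\ge-\ln\bigl(1-\tr\rho_\emptyset\Xi\bigr)\ge\tr\rho_\emptyset\Xi\ge\varphi(\Xi)/4\;.
\end{equation}
In the last step we used that $\rho_\emptyset$ is a combination of $P$ and $1-P$, with $\tr\rho_\emptyset P\ge1/4$. This proves (\ref{kernel}).

Now draw $Y_1,\dots,Y_{w+1}$ from the $t$ projectors, at random and without repetition. Let $T$ consist of the generators that fail to commute with at least two of them. Let $T_i$ consist of those that fail to commute with some $Y_j$, $j\ne i$. The sets $T$ and $T_i$ differ only by generators that commute with $Y_i$, so $E_TY_i=E_{T_i}Y_i$. Given $Y_i$, a generator belongs to $T_i$ with probability at most $\epsilon=wk/(t-1)$. By (\ref{kernel}), some draw has
\begin{equation}
\sum_{i=1}^{w+1}\varphi\bigl(\Xi_T(Y_i)+\Xi_T(1-Y_i)\bigr)\le\frac{8kw^2(w+1)}{t-1}<1\;.
\label{draw}
\end{equation}

Fix that draw. Each generator outside $T$ commutes with all the $Y_i$ except at most one. Averaging over these generators one at a time, we obtain
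\begin{equation}
E_T\Bigl(\prod_iW_i\Bigr)=\prod_iE_TW_i\;,\qquad W_i\in\{1,\,Y_i,\,1-Y_i\}\;,
\label{factor}
\end{equation}
with the factors in any order. In particular the $E_TY_i$ commute. By (\ref{draw}) they have a common eigenvector on which none of their eigenvalues is $0$ or $1$. Then (\ref{factor}) shows that all $2^{w+1}$ products with $W_i\in\{Y_i,1-Y_i\}$ are nonzero. These are the announced orthogonal projectors on $K$, and (\ref{degree}) is proved in both cases.

The second step uses the geometry of the lattice, and is the same in the two cases. Let $D_a\le D$ be the number of generators acting on a spin $a\notin\Omega$. Delete the links whose generators act on $a$, and let $R_a$ be the set of sites outside a largest remaining component. A set $C$ of at most $N/2$ sites has at least $|C|^{1-1/d}\ge|C|^{1/2}$ links leaving it \cite{iso}. Each deleted link leaves at most two components, so
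\begin{equation}
|R_a|\le4D_a^2\;.
\label{small}
\end{equation}
This is the only place where $d\ge2$ is needed. In a chain, one deleted link can cut off half the sites.

Let $Q_\x$ be the set of spins $a\notin\Omega$ with $\x\in R_a$. Since $\sum_aD_a\le(d+1)wN$, Eq.~(\ref{small}) gives $\sum_\x|Q_\x|\le\kappa N/2$, where $\kappa=8(d+1)wD$. At least half the sites thus have $|Q_\x|\le\kappa$, and each such $Q_\x$ meets at most $4\kappa D^2$ other sets $Q_\y$. A greedy choice among these sites yields $\x_0,\dots,\x_m$ with pairwise disjoint sets $Q_{\x_i}$ and
\begin{equation}
m+1\ge\frac{N}{2(1+4\kappa D^2)}\;.
\label{many}
\end{equation}

For $1\le i\le m$, let $u_i$ be the product of the link generators along a path from $\x_0$ to $\x_i$, with a phase that makes it Hermitian. It represents $\pm i\gamma_{\x_0}\gamma_{\x_i}$, so the $u_i$ are anticommuting unitaries \cite{strings}. For $r=0$, a change of path changes $u_i$ only by a phase. For the Pauli type it may also multiply $u_i$ by products of four generators around plaquettes. These have weight at most $4w$ and commute with all generators, so they are supported in $\Omega$.

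If a spin $a$ lies outside $\Omega\cup Q_{\x_0}\cup Q_{\x_i}$, some path from $\x_0$ to $\x_i$ avoids all the links deleted for $a$. Hence $u_i$ does not act on $a$. We may therefore write $u_i=\sum_\alpha u_{i\alpha}\otimes\sigma_\alpha$, with Pauli strings $\sigma_\alpha$ on $Q_{\x_i}$ and Hermitian operators $u_{i\alpha}$ on $\Omega\cup Q_{\x_0}$.

Because the $Q_{\x_i}$ are disjoint, $u_{i\alpha}$ and $u_{j\beta}$ anticommute for $i\ne j$. Because $u_1\cdots u_m\ne0$, some product $u_{1\alpha_1}\cdots u_{m\alpha_m}$ is nonzero. The range of this product is invariant under each factor, and each factor is invertible there. The signs $u_{i\alpha_i}/|u_{i\alpha_i}|$ then represent a Clifford algebra with $m$ generators, which requires dimension at least $2^{\lfloor m/2\rfloor}$. So $\lfloor m/2\rfloor\le|\Omega|+\kappa$, and (\ref{many}) gives
\begin{equation}
N\le4(1+4\kappa D^2)\bigl[8w(r+1)+\kappa+1\bigr]=O(w^2D^4)\,(r+1)\;.
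\end{equation}
By (\ref{degree}), $\ln\lambda=O(w\ln2w)$. This implies (\ref{lower}) and completes the proof of (II).

The transformation applies to any short-range fermion Hamiltonian. For example, hopping with a nearest-neighbor interaction becomes
\begin{equation}
\hat H=\sum_{\langle\x\y\rangle}\Bigl[-\frac{iJ}{2}\hat A_{\x\y}(\hat B_\x-\hat B_\y)
+\frac{\Delta}{4}(1-\hat B_\x)(1-\hat B_\y)\Bigr]\;.
\end{equation}
For $r=0$ this is an unconstrained model of $N$ spins with exactly the fermionic spectrum. Each term involves $O(\log N/\log\log N)$ spins, and the weights of all terms add up to $O(N)$. Periodic boundary conditions change only the constants, since a ring can be folded onto a segment with neighbors at distance at most two. The construction also works for boxes with comparable sides. A doublet like that of Ref.~\cite{hz} is thus covered by placing its components on adjacent sites.

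Read in the other direction, (I) and (II) give the price of bounded weight. For the Pauli type, a large fixed $w$ and $N\to\infty$, the least density of auxiliary spins is $r/N=e^{-\Theta(w\ln w)}$. The extensive number of constraints in Refs.~\cite{local,gauge} therefore cannot be avoided \cite{sector}, although their density can be made smaller than any exponential in $w$.

Several questions remain. The constants in (\ref{upper}) and (\ref{lower}) do not match, and the prefactor in (\ref{count}) makes the gain over Ref.~\cite{bk} an asymptotic one. For $r>0$, the lower bound is proved only for the Pauli type. It also concerns the total support of a generator in one fixed mapping. It does not restrict long sums of short strings, or circuits that reorder the modes during a computation \cite{routing}.

\begin{thebibliography}{99}
\bibitem{sector} For Pauli strings, the proof of (II) uses only the commutation signs of the generators. It therefore also covers mappings that represent a single parity sector.
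\end{thebibliography}

\end{document}
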